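\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{A Short Proof of the Critical Probability for\\ Biclique Partition of $G_{n,p}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
{\bf Abstract}
\end{center}

Let $bp(G)$ be the least number of complete bipartite graphs whose edge sets partition the edge set of $G$. Every graph on $n$ vertices satisfies $bp(G)\le n-\alpha(G)$. Bohman and Hofstad located the constant $p_0\approx0.312$ at which this bound ceases to be tight for the random graph $G_{n,p}$. With high probability, equality holds if $p<p_0$ is constant or $p=n^\gamma$ with $-1/3<\gamma<0$, whereas $n-bp(G_{n,p})$ is $O(\alpha(G_{n,p}))$ for $p_0\le p<1/2$ and exceeds $\alpha(G_{n,p})$ by a constant factor for $p_0<p<1/2$. We give a short proof of their full theorem. It uses only first and second moments and Hall's marriage theorem.

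\section{Introduction}

A \emph{biclique} is a complete bipartite graph, and the \emph{biclique partition number} $bp(G)$ is the least number of bicliques whose edge sets partition $E(G)$. Stars centered outside a largest independent set show that $bp(G)\le n-\alpha(G)$ for every graph $G$ on $n$ vertices. By the Graham--Pollak theorem \cite{GP}, this is tight for complete graphs.

Erd\H{o}s (see \cite{KRW}) conjectured that the bound is also tight for $G_{n,1/2}$ with high probability (whp), meaning with probability $1-o(1)$ as $n\to\infty$. Alon \cite{Alon} disproved this. Alon, Bohman and Huang \cite{ABH} then showed that $bp(G_{n,1/2})\le n-(1+c)\alpha(G_{n,1/2})$ whp for a constant $c>0$.

In the other direction, Chung and Peng \cite{CP} proved that $n-bp(G_{n,p})\le(\log n)^{3+\epsilon}$ whp for constant $p\le1/2$, and Alon \cite{Alon} found the order of $n-bp(G_{n,p})$ for $2/n\le p\le c'$, where $c'$ is a small constant. Bohman and Hofstad \cite{BH} proved the following theorem, which is the subject of this paper.

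\begin{thm}[Bohman and Hofstad]\label{main}
Let $p_0\approx0.312$ be the real zero of $4t^3-7t^2+5t-1$, and let $G=G_{n,p}$.
\begin{itemize}
\item[i.] For constant $p\in(0,p_0)$, and for $p=n^\gamma$ with constant $\gamma\in(-1/3,0)$, whp $bp(G)=n-\alpha(G)$.
\item[ii.] For constant $p\in[p_0,1/2)$, whp $bp(G)=n-O(\alpha(G))$.
\item[iii.] For constant $p\in(p_0,1/2)$ there is a constant $c_p>0$ such that whp $bp(G)\le n-(1+c_p)\alpha(G)$.
\end{itemize}
\end{thm}

Recently Deng, Tang and Yang \cite{DTY} extended part ii to every constant $p\in(0,1)$, with a shorter proof. Both known proofs of part ii separate small bicliques from large ones by a cutoff and estimate the two kinds differently. For the small ones, \cite{BH} uses the FKG and BKR inequalities, while \cite{DTY} uses the inequalities of Harris and McDiarmid. We know of no proof of parts i and iii other than that of \cite{BH}.

Our proof needs no cutoff, no correlation inequality and no concentration inequality beyond Chebyshev's. Parts i and ii come from one weighted count of partitions. For part i we bound this count trivially and take a single union bound. For part ii we observe that in a minimal example the smaller sides of the bicliques satisfy Hall's condition with room to spare. This turns the count into a sum over the matchings of a $2$-degenerate graph. A one-line recursion bounds that sum by a power of $1-p+2p^2$, which is less than $1$ precisely when $p<1/2$.

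For part iii we look for the same subgraph as \cite{BH}, whose construction adapts that of \cite{ABH}. We use the familiar device of drawing each vertex from its own prescribed class. The second moment then factorizes, and the auxiliary degree conditions, the Chernoff bounds and the separate treatment of large overlaps in those papers all become unnecessary.

Section 2 contains the preliminaries, including the weighted count. Sections 3, 4 and 5 prove parts i, ii and iii, and Section 6 has some closing remarks.

\section{Preliminaries}

In Sections 2--5, $p$ is either a constant in $(0,1/2)$ or equal to $n^\gamma$ for a constant $\gamma\in(-1/3,0)$, and $n$ is large. We write
\[
q=1-p,\qquad x=p/q<1,\qquad L=\log_{1/q}(np).
\]
Thus $q^{-L}=np$, $L=\Theta(p^{-1}\log n)$ and $np^3=n^{\Omega(1)}$. We use the second moment method in the form $\PP(X=0)\le \EE X^2/(\EE X)^2-1$.

\subsection{Reduced partitions}

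We write a biclique as a pair $(A,B)$ of its sides with $|A|\le|B|$ and, as in \cite{BH}, call $A$ its \emph{base}. A partition of $E(H)$ into bicliques $(A_1,B_1),\dots,(A_r,B_r)$, where $r\ge0$, is \emph{reduced} if
\begin{equation}\label{hall}
\big|\{i: A_i\subseteq U\}\big|<|U|\qquad\text{for every nonempty }U\subseteq V(H).
\end{equation}
In particular, every base has at least two vertices, and $r<|V(H)|$. The next lemma strengthens the star deletion argument of \cite{Alon,CP,BH}, which is the case $|U|=1$.

\begin{lem}\label{reduce}
Let $G$ be a graph on $n$ vertices.
\begin{itemize}
\item[(a)] If an induced subgraph on $m$ vertices has a partition into $r$ bicliques, then $m-r\le n-bp(G)$.
\item[(b)] Equality holds in (a) for some induced subgraph and some reduced partition of it.
\end{itemize}
\end{lem}

\begin{proof}
For (a), partition the remaining edges into at most $n-m$ stars centered at the remaining vertices. For (b), note that $G$ with an optimal partition attains equality. Among all induced subgraphs and partitions that attain equality, choose one with $m$ least. Suppose a nonempty set $U$ contains at least $|U|$ bases. Deleting $U$ destroys at least $|U|$ bicliques, and what is left of the others partitions the remaining edges. So $m$ decreases and $m-r$ does not, a contradiction.
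\end{proof}

\subsection{The critical value}

We have $(p^2+q^2)^2-q^3=p\,(4p^3-7p^2+5p-1)$, and the cubic is strictly increasing. Hence
\begin{equation}\label{crit}
p^2+q^2<q^{3/2}\ \text{ if }p<p_0,\qquad p^2+q^2>q^{3/2}\ \text{ if }p>p_0 .
\end{equation}

\subsection{The independence number}

Let $\mu_j=\binom nj q^{\binom j2}$ be the expected number of independent $j$-sets in $G_{n,p}$, and let $k$ be the largest integer with $\mu_k\ge\log n$. The following is the classical calculation of \cite{BE,Matula}, carried out for $p=n^\gamma$ in \cite{BH}. We include a proof that covers both ranges of $p$.

\begin{lem}\label{indep}
We have $k=(2+o(1))L$, and whp $k\le\alpha(G_{n,p})\le(2+o(1))L$.
\end{lem}

\begin{proof}
The number $\mu_j^{1/j}$ lies between $(n/j)q^{(j-1)/2}$ and $e$ times this quantity. The quantity decreases with $j$, and it equals $(np)^{1-c/2+o(1)}$ at $j=\lceil cL\rceil$ for fixed $c>0$. This gives the estimate for $k$ and, by Markov's inequality, the upper bound on $\alpha$. Consequently
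\begin{equation}\label{ksize}
k=n^{o(1)}/p,\qquad q^{k}=(np)^{-2+o(1)}.
\end{equation}

If $X$ counts independent $k$-sets, then
\[
\frac{\EE X^2}{(\EE X)^2}=\sum_{i=0}^k h_i,\qquad h_i=\frac{\binom ki\binom{n-k}{k-i}}{\binom nk}\,q^{-\binom i2}.
\]
Since $h_0\le1$, it suffices to show that the other terms sum to $o(1)$. Fix $\epsilon\in(0,1)$ so small that $n^{2\epsilon}/(np^3)=n^{-\Omega(1)}$. For $1\le i\le(1-\epsilon)k$,
\[
h_i\le\binom ki\Big(\frac kn\Big)^iq^{-i^2/2}\le\left[\frac{ek^2q^{-i/2}}{in}\right]^i .
\]
The bracket is convex in $i$. It is $O(k^2/n)=o(1)$ at $i=1$ and $(np)^{-\epsilon+o(1)}$ at $i=(1-\epsilon)k$, so these terms sum to $o(1)$. For $i=k-j>(1-\epsilon)k$ we use $\binom k2-\binom i2\ge ij$ and \eqref{ksize} to get
\[
\mu_kh_i\le\binom kj\binom{n-k}jq^{ij}\le\big[knq^{(1-\epsilon)k}\big]^j\le\left[\frac{n^{2\epsilon+o(1)}}{np^3}\right]^j .
\]
These terms therefore sum to $O(1/\mu_k)=o(1)$.
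\end{proof}

\subsection{A weighted count}

Let $P(m,r)$ be the probability that $G_{m,p}$ has a reduced partition into $r$ bicliques, and put $N=\binom m2$. For a list $\cA=(A_1,\dots,A_r)$ of subsets of $[m]$, define
\[
F(\cA)=q^N\sum_{B_1,\dots,B_r}x^{2(|B_1|+\dots+|B_r|)},
\]
where the sum is over all sets $B_i\subseteq[m]\setminus A_i$ for which the complete bipartite graphs between $A_i$ and $B_i$ are pairwise edge disjoint. Define also
\[
W_m=\sum_{a=2}^m\binom ma x^{a(a-2)} .
\]
Bohman and Hofstad \cite{BH} discovered that bases of size two dominate the first moment. The next lemma expresses this with $W_m$ as the only error factor.

\begin{lem}\label{count}
We have $P(m,r)\le W_m^{\,r}\max_{\cA}F(\cA)$, where $\cA$ ranges over the lists of $r$ nonempty subsets of $[m]$ that satisfy \eqref{hall}. If $p$ is constant, then $W_m=e^{o(m)}$ as $m\to\infty$. If $p=n^\gamma$, then $W_m\le p^{-2}e^{o(pm)}$ uniformly for $m\ge k$.
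\end{lem}

\begin{proof}
Given edge disjoint bicliques $(A_i,B_i)$, the probability that $E(G_{m,p})$ is exactly their union is $q^N\prod_ix^{|A_i||B_i|}$. When $2\le|A_i|\le|B_i|$ we have
\[
|A_i||B_i|\ge|A_i|(|A_i|-2)+2|B_i| .
\]
As $x<1$, summing first over the $B_i$ and then over the $A_i$ gives the first claim.

The $a$th term of $W_m$ is at most $(mx^{a-2})^a$. For constant $p$ this is at most $1$ unless $a=O(\log m)$, so $W_m=e^{O(\log^2m)}$. For $p=n^\gamma$ we use $\binom ma\le m^2\binom m{a-2}$ and $a(a-2)\ge2(a-2)$ to obtain
\[
W_m\le m^2(1+x^2)^m=p^{-2}(pm)^2e^{O(p^2m)}=p^{-2}e^{o(pm)},
\]
since $p\to0$ and $pm\ge pk\to\infty$.
\end{proof}

\section{Lower bound on $bp(G_{n,p})$ for $p<p_0$}

We prove part i of Theorem~\ref{main}. Let $G=G_{n,p}$. By Lemma~\ref{indep}, it suffices to show that the event
\[
k\le\alpha(G)<n-bp(G)
\]
has probability $o(1)$. On this event, Lemma~\ref{reduce} gives an induced subgraph on $m$ vertices with a reduced partition into $r$ bicliques, where $m-r>\alpha(G)\ge k$. The subgraph is too large to be independent, so $1\le r\le t$, where $t=m-k-1$.

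Ignoring edge disjointness gives $F(\cA)\le q^N(1+x^2)^{mr}$. Also $\binom m2-\binom{k+1}2=t(m+k)/2$, so $\mu_m\le\mu_{k+1}\big[(n/k)q^{(m+k)/2}\big]^t$. By Lemma~\ref{count} and $t\le2^t$, the probability of the event is at most
\begin{align*}
\sum_{m\ge k+2}\binom nm\sum_{r=1}^tP(m,r)&\le\sum_{m\ge k+2}\mu_m\big[2W_m(1+x^2)^m\big]^t\\
&\le\mu_{k+1}\sum_{m\ge k+2}\left[\frac{2nq^{k/2}}{k}\cdot W_m\big(q^{1/2}(1+x^2)\big)^m\right]^t .
\end{align*}
By \eqref{ksize}, the first factor in the bracket is $n^{o(1)}$. We claim that the whole bracket is at most $n^{-\Omega(1)}$, uniformly in $m\ge k$.

If $p<p_0$ is constant, then $q^{1/2}(1+x^2)=(p^2+q^2)/q^{3/2}$ is a constant less than $1$ by \eqref{crit}. The bracket is then $n^{o(1)}e^{-\Omega(m)}\le n^{-\Omega(1)}$.

If $p=n^\gamma$, then $1+x^2=e^{o(p)}$, so the bracket is at most
\[
n^{o(1)}p^{-2}q^{(1/2-o(1))m}\le n^{o(1)}p^{-2}q^{(1/2-o(1))k}=\frac{n^{o(1)}}{np^3}=n^{-\Omega(1)} .
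\]

Finally, $\mu_{k+1}<\log n$ by the choice of $k$. Summing the geometric series over $t\ge1$ gives $o(1)$. \qed

\section{Lower bound on $bp(G_{n,p})$ for $p_0\le p<1/2$}

For part ii we bound $F(\cA)$ again, this time using edge disjointness and the full strength of \eqref{hall}. Let $p<1/2$ be constant and put
\[
\sigma=q+2p^2=1-p(1-2p)<1 .
\]

Hall's theorem \cite{Hall} says that finite sets $A_1,\dots,A_r$ have distinct representatives $a_i\in A_i$ whenever any $j$ of them have a union of size at least $j$. The first step of the proof below is Lov\'asz's result \cite{Lovasz} that sets satisfying \eqref{hall} can be shrunk to the edges of a forest; we derive it from Hall's theorem in the form we need. The idea of fixing the bases and treating pairs of vertices as the points of an auxiliary structure comes from \cite{BH}, and is also used in \cite{DTY}.

\begin{lem}\label{forest}
If the nonempty sets $A_1,\dots,A_r\subseteq[m]$ satisfy \eqref{hall}, then $F(\cA)\le\sigma^{N/2}$.
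\end{lem}

\begin{proof}
By \eqref{hall} and Hall's theorem there are distinct representatives $a_i\in A_i$. We renumber the vertices $1,\dots,m$, beginning with those that are not representatives. While the set $U$ of unnumbered vertices is nonempty, it consists of $|U|$ representatives, so by \eqref{hall} some $a_i\in U$ has $A_i\not\subseteq U$. Give this $a_i$ the next number. At the end, each $A_i$ contains a vertex $a_i'<a_i$.

Let $\Gamma$ be the graph whose vertices are the $N$ pairs in $\binom{[m]}2$, with one edge $(i,v)$ joining $\{a_i,v\}$ to $\{a_i',v\}$ for each $i$ and each $v\notin A_i$. If the bicliques $(A_i,B_i)$ are edge disjoint, then $\{(i,v):v\in B_i\}$ is a matching in $\Gamma$. This matching has size $\sum_i|B_i|$ and determines $B_1,\dots,B_r$. Hence $F(\cA)\le\Phi(V(\Gamma))$, where for $S\subseteq V(\Gamma)$ we set
\[
\Phi(S)=\sum_{M\text{ a matching in }\Gamma[S]}p^{2|M|}q^{|S|-2|M|}.
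\]

We show by induction that $\Phi(S)\le\sigma^{|S|/2}$, starting from $\Phi(\emptyset)=1$. Take $e=\{u,v\}\in S$ with $u+v$ largest. Since $a_i'<a_i$, an edge of $\Gamma[S]$ at $e$ is either $(i,v)$ with $a_i=u$ or $(i,u)$ with $a_i=v$. The $a_i$ are distinct, so there are at most two such edges. A matching either misses $e$ or uses one of them, and therefore
\[
\Phi(S)\le q\,\sigma^{(|S|-1)/2}+2p^2\sigma^{(|S|-2)/2}\le(q+2p^2)\,\sigma^{(|S|-2)/2}=\sigma^{|S|/2}.\qedhere
\]
\end{proof}

By Lemmas~\ref{count} and~\ref{forest}, the probability that $G_{m,p}$ has a reduced partition is at most
\begin{equation}\label{quad}
\sum_{r<m}P(m,r)\le mW_m^{\,m}\sigma^{N/2}=\sigma^{(1/4-o(1))m^2}.
\end{equation}
Let $m_0=5\log_{1/\sigma}n$. The probability that some induced subgraph of $G_{n,p}$ on at least $m_0$ vertices has a reduced partition is then at most
\[
\sum_{m\ge m_0}\big[n\,\sigma^{(1/4-o(1))m}\big]^m\le\sum_{m\ge m_0}\big[n^{-1/4+o(1)}\big]^m=o(1).
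\]
By Lemma~\ref{reduce}, whp $\alpha(G_{n,p})\le n-bp(G_{n,p})<m_0$. By Lemma~\ref{indep}, whp $m_0=O(\alpha(G_{n,p}))$. This proves part ii. \qed

\section{Upper bound on $bp(G_{n,p})$ for $p_0<p<1/2$}

We turn to part iii. Let $s=p^2+q^2$. By \eqref{crit} and $p<q$ we have $q^{3/2}<s<q$, so
\[
s=q^{3/2-3\delta}\qquad\text{for a constant }\delta\in(0,1/6).
\]
Set $\ell=\lfloor(2-\delta+\delta^2)L\rfloor$, $r=\lfloor\delta L\rfloor$ and $m=\ell+2r$. Then $\ell+r\ge(2+\delta^2)L-2$, while both $\ell+(1-2\delta)r$ and $2r+(1-2\delta)\ell$ are at most $(2-\delta^2)L$. Hence for $0\le i\le\ell$ and $0\le j\le2r$,
\begin{equation}\label{form}
\begin{aligned}
i^2+j^2+(\tfrac32-3\delta)ij&=i\big(i+(1-2\delta)\tfrac j2\big)+j\big(j+(1-2\delta)i\big)\\
&\le(2-\delta^2)L\,(i+j).
\end{aligned}
\end{equation}

\subsection{The random variable}

Fix $m$ disjoint classes of $\nu=\lfloor n/m\rfloor$ vertices each. A \emph{transversal} is a sequence $(v_1,\dots,v_\ell,y_1,z_1,\dots,y_r,z_r)$ whose successive entries lie in the successive classes. Call it \emph{good} if
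\begin{itemize}
\item[1.] the sets $\{v_1,\dots,v_\ell\}$ and $\{y_1,z_1,\dots,y_r,z_r\}$ are independent, and
\item[2.] for all $g$ and $h$, the vertex $v_g$ is adjacent to both or neither of $y_h$ and $z_h$.
\end{itemize}
A good transversal induces an edge disjoint union of at most $r$ bicliques, each with some $\{y_h,z_h\}$ as one side. If one exists, then Lemma~\ref{reduce}(a) gives
\[
n-bp(G_{n,p})\ge m-r=\ell+r\ge(2+\delta^2)L-2 .
\]
Since $\alpha(G_{n,p})\le(2+o(1))L$ whp, part iii follows with $c_p=\delta^2/3$ once we show that the number $X$ of good transversals is positive whp.

\subsection{Second moment calculation}

Being good consists of $\binom\ell2+\binom{2r}2$ non-edge conditions, each of probability $q$, and $\ell r$ conditions of type 2, each of probability $s$. Let $\pi$ be the product of these probabilities. Different conditions concern edges between different pairs of classes. So $\EE X=\nu^m\pi$, and the probability that two transversals $T,T'$ are both good is a product with one factor for each condition.

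Suppose $T$ and $T'$ agree in $i$ of the first $\ell$ places and in $j$ of the last $2r$ places. A non-edge condition contributes $q$ if both of its vertices are shared, and $q^2$ otherwise. A condition of type 2 contributes $s^2$ if $v_g$ is not shared. If $v_g$ is shared, it contributes $s^2$, $p^3+q^3$ or $s$ according as zero, one or two of $y_h,z_h$ are shared. Since $p,q\le\sqrt s$, we have $p^3+q^3\le s^{3/2}$. Thus each shared $v_g$ and each shared $y_h$ or $z_h$ together cost a factor of at most $s^{-1/2}$, and by \eqref{form},
\[
\frac{\PP(T\text{ and }T'\text{ are good})}{\pi^2}\le q^{-(i^2+j^2)/2}s^{-ij/2}\le w^{i+j},\qquad\text{where } w=(np)^{1-\delta^2/2}.
\]
Two independent uniformly random transversals agree in each place independently with probability $1/\nu$. Averaging over $T$ and $T'$ therefore gives
\[
\frac{\EE X^2}{(\EE X)^2}\le\Big(1+\frac{w-1}\nu\Big)^m\le e^{mw/\nu}=1+o(1),
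\]
because $m=O(\log n)$ and $\nu=n^{1-o(1)}$. So $X>0$ whp, and the proof of Theorem~\ref{main} is complete. \qed

\section{Conclusion}

We end with two by-products of the argument and some questions that it leaves open.

\begin{itemize}
\item For $p=1/2-\epsilon$, Section 4 gives $n-bp(G_{n,p})=O(\epsilon^{-1}\log n)$ whp as $\epsilon\to 0$. The constant obtained in \cite{BH} has order $(\epsilon^{-1}\log\epsilon^{-1})^2$, and that of \cite{DTY} stays bounded.

\item A change of measure also recovers Alon's conjecture that $bp(G_{n,1/2})\ge n-O(\log n)$ whp, first proved in \cite{DTY}. A graph on $[m]$ with at most $0.51N$ edges is at most $(5/6)^N(3/2)^{0.51N}$ times as likely in $G_{m,1/2}$ as in $G_{m,2/5}$. At $p=2/5$ we have $\sigma=23/25$, and $(5/6)(3/2)^{0.51}(23/25)^{1/2}<0.99$. By \eqref{quad} and the Chernoff bound for the number of edges, $G_{m,1/2}$ has a reduced partition with probability $e^{-\Omega(m^2)}$. The union bound of Section 4 then applies with $m_0$ a large multiple of $\log n$. We do not reach the full range $p<1$ of \cite{DTY}.

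\item Two questions raised in \cite{BH} are not settled here: whether $bp(G_{n,p})=n-\alpha(G_{n,p})$ whp at $p=p_0$, and how far this equality extends into the range $p=n^\gamma$ with $\gamma\le-1/3$. It would also be interesting to know the best constant $c_p$ in part iii.
\end{itemize}

\end{document}
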